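\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools,a4wide}
\usepackage{natbib}
\usepackage[british]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newcommand\unnumberedfootnote[1]{%
  \begingroup\renewcommand{\thefootnote}{}\footnote{#1}%
  \addtocounter{footnote}{-1}\endgroup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE Asymptotics of a Brownian ratchet from a single martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\unnumberedfootnote{\emph{AMS subject classification.} 60J65 (Primary)
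  60F05, 60G44, 92C37 (Secondary).}
\unnumberedfootnote{\emph{Keywords and phrases.} Brownian ratchet,
  reflected Brownian motion, exponential martingale, Airy function,
  protein translocation}

\begin{abstract}
  \noindent The \emph{Brownian ratchet} of Depperschmidt and
  Pfaffelhuber describes the passage of a protein through a nanopore.
  It is a Brownian motion $(X_t)_{t\ge0}$ reflected at a boundary
  $(R_t)_{t\ge0}$ which, at rate $\gamma(X_t-R_t)$, jumps to a uniform
  point below $X_t$ and above its old position. We give a short proof
  of the Law of Large Numbers and the Central Limit Theorem for $X_t$.
  Both are read off from one explicit exponential martingale, without
  any use of recurrence, invariant distributions or renewal theory.
  The proof also shows that the asymptotic variance is
  $3\,\Gamma(2/3)^3/\Gamma(1/3)^3$, a constant computed for related
  models by Krapivsky and Mallick, rather than the conjectured
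  $1-2/\pi$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Thermal noise alone gives a particle no preferred direction. Directed
motion appears once some mechanism blocks part of the backward
fluctuations, an idea which is commonly associated with the ratchet of
\citet[Chapter~46]{Feynman}. \citet{SPO} and \citet{POO} used it to
explain how proteins cross membranes. A protein slides back and forth
in a nanopore, and molecules which attach to it on the \emph{in}-side
are too large to follow it back through the pore.

\citet{DP} formulated a continuum version of this \emph{translocation
  ratchet}, in which the molecules are points and never detach. They
proved a Law of Large Numbers with an explicit speed, and a Central
Limit Theorem whose variance does not depend on the binding rate. Their
argument combines the equilibrium of an embedded Markov chain with a
renewal structure. The same route was taken by \citet{DG} for ratchets
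with drift. In the physics literature, closely related models were
solved by \citet{DCA} and \citet{KM}.

In this note we derive both limit theorems (Theorems~\ref{T:LLN}
and~\ref{T:CLT}) from one application of It\^o's formula. Apart from
this formula, the probabilistic tools are the convergence of
non-negative supermartingales and L\'evy's continuity theorem. No
result of the papers above is used.

\medskip

The note is organised as follows. Section~\ref{sec:model} contains the
model and the two theorems, and Section~\ref{sec:related} compares our
argument with earlier work. We construct the ratchet in
Section~\ref{sec:construction} and the martingale in
Section~\ref{sec:martingale}. The theorems are deduced in
Section~\ref{sec:proof}.

\section{Model and Results}
\label{sec:model}
Fix $\gamma\ge0$ and $x\ge0$. The \emph{$\gamma$-Brownian ratchet
  started in $x$} is the Markov process $(\mathcal X,\mathcal
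R)=(X_t,R_t)_{t\ge0}$ with $(X_0,R_0)=(x,0)$ and the following
dynamics. While $\mathcal R$ is constant, $\mathcal X$ is a Brownian
motion reflected upwards at the level $R_t$. The process $\mathcal R$
moves only by jumps, which occur at rate $\gamma(X_t-R_t)$, and a jump
at time $t$ takes it to a uniformly distributed point of
$[R_{t-},X_t]$. One thinks of $X_t$ as the translocated length of the
protein and of $R_t$ as the position on the protein of the most
recently bound molecule.

The two theorems below are those of \citet{DP}, with the value of
$\sigma$ added.

\begin{theorem}[Law of Large Numbers]\label{T:LLN}
  For all $\gamma\ge0$ and $x\ge0$, almost surely,
  \begin{align}\label{eq:C}
    \frac{X_t}{t}\xrightarrow{t\to\infty}
    C_\gamma:=\frac{\Gamma(2/3)}{\Gamma(1/3)}
    \Big(\frac{3\gamma}{4}\Big)^{1/3}.
  \end{align}
\end{theorem}

\begin{theorem}[Central Limit Theorem]\label{T:CLT}
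  For all $\gamma>0$ and $x\ge0$, we have the convergence in
  distribution
  \begin{align}\label{eq:sigma}
    \frac{X_t-C_\gamma t}{\sigma\sqrt t}\xRightarrow{t\to\infty}N(0,1),
    \qquad\text{where}\quad
    \sigma^2:=3\Big(\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big)^3 .
  \end{align}
  In particular, $\sigma$ is positive and does not depend on $\gamma$.
\end{theorem}

\begin{remark}[Numerical value of $\sigma$]
  Formula~\eqref{eq:sigma} gives $\sigma\approx0.62245$. In Section~2
  of \citet{DP} it was conjectured that
  $\sigma=\sqrt{1-2/\pi}\approx0.60281$, which is the corresponding
  constant for $\gamma=0$. This conjecture is therefore false.
\end{remark}

\begin{remark}[Main steps in the proofs]\label{rem:steps}
  Let $Z_t:=X_t-R_t$ be the gap between the process and its boundary.
  For small complex $\theta$ we look for a number $\lambda(\theta)$ and
  a function $h_\theta$ which make
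  \[
    e^{\theta X_t-\lambda(\theta)t}\,h_\theta(Z_t)
  \]
  a local martingale. The jumps of the gap contribute the non-local
  term $\gamma\int_0^z(h_\theta(u)-h_\theta(z))\,du$ to the equation
  for $h_\theta$. The derivative of this term is $-\gamma z
  h_\theta'(z)$, so differentiating once leads to Airy's equation.
  Since the Airy function decays rapidly, the solution satisfies
  $h_\theta=1+O(\abs\theta)$ \emph{uniformly on $[0,\infty)$}. For this
  reason we never need to know anything about the long-time behaviour
  of the gap. Real $\theta$ then gives Theorem~\ref{T:LLN} and
  imaginary $\theta$ gives Theorem~\ref{T:CLT}.
\end{remark}

\section{Relation to earlier work}
\label{sec:related}
We describe the existing proofs and the sources of the ideas used here.

\begin{remark}[Review of published proofs]
  \citet{DP} compute the Green function of a killed reflected Brownian
  motion and bound its lifetime through the law of
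  $\int_0^1\abs{B_s}\,ds$. They show by tightness and coupling that the
  chain observed at the jump times has a unique invariant distribution,
  and they identify it by differentiating an integral equation until
  Airy's equation appears. They then introduce regeneration times,
  bound the second moments of the increments and control a remainder
  term. Finally they apply a ratio limit theorem for Harris chains and
  the limit theorems for cumulative processes. The proof of \citet{DG}
  has the same architecture. Of these steps we keep only the idea of
  reaching Airy's equation by differentiation.
\end{remark}

\begin{remark}[Ratchets driven by random sequential adsorption]
  \citet{DCA} found the speed of a lattice ratchet. \citet{KM} treat
  this model, and a continuous one with molecules of positive length,
  by identifying the cumulant generating function with the leading
  eigenvalue of a tilted evolution operator. In the limit of vanishing
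  binding rate they find the constant $\sigma^2$ of~\eqref{eq:sigma} as
  the ratio of the effective to the bare diffusion constant (their
  equations (33) and (57)). The value of $\sigma$ is thus due to them,
  and our equation~\eqref{eq:lambda} is the continuum counterpart of
  their Bessel function equation~(29). Their derivation is a formal
  spectral computation for these related models. Here we work directly
  with the ratchet of Section~\ref{sec:model}, and we do not have to
  know that $\lambda(\theta)$ is a leading eigenvalue.
\end{remark}

\begin{remark}[Exponential martingales]
  Martingales of the form in Remark~\ref{rem:steps} are standard for
  Markov additive processes; see e.g.\ \citet{AK}. \citet{GW} use them
  for the large deviations of reflected diffusions on compact domains,
  and obtain a Central Limit Theorem separately under the assumption of
  positive Harris recurrence. Deducing a Central Limit Theorem from the
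  expansion of a perturbed eigenvalue goes back to \citet{Nagaev}. Our
  contribution is the explicit martingale for the ratchet, together
  with the observation that its uniform bound makes all ergodic input
  unnecessary.
\end{remark}

\section{Graphical construction}
\label{sec:construction}
We realise the ratchet in a form suited to It\^o's formula. Our
construction is a variant, based on Skorokhod reflection, of that in
\citet{DP}; see also \citet{DG}.

\begin{definition}\label{def:graph}
  Let $(B_t)_{t\ge0}$ be a standard Brownian motion and $N$ an
  independent Poisson process on $(0,\infty)^2$ with intensity
  $\gamma\,dt\,du$. Start in $(X_0,R_0)=(x,0)$, write $Z_t=X_t-R_t$ and
  proceed from one jump of $\mathcal R$ to the next as follows. Between
  jumps, $\mathcal X$ is given by Skorokhod reflection at the current
  level of $\mathcal R$. That is,
  \begin{align}\label{eq:X}
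    X_t=x+B_t+L_t,\qquad Z_t\ge0,
  \end{align}
  where $L$ is continuous and non-decreasing, starts in $0$ and
  increases only when $Z_t=0$. At each point $(t,u)$ of $N$ with
  $u<Z_{t-}$ we set $R_t:=X_t-u$, so that $Z_t=u$.
\end{definition}

The jumps occur at rate $\gamma Z_{t-}$ and the new boundary is uniform
on $[R_{t-},X_t]$, as required. They do not accumulate. Indeed, since
the last zero of $Z$ before time $t$ (or since time $0$, if there is
none), $L$ has been constant and $Z$ has jumped only downwards. Hence
$Z_t\le x+2\max_{s\le t}\abs{B_s}$, and up to any finite time only the
finitely many points of $N$ in a bounded rectangle can be used. Thus
$(\mathcal X,\mathcal R)$ is the $\gamma$-Brownian ratchet started in
$x$. Note that $\mathcal X$ is continuous and that $0\le Z_t\le X_t$.
Martingales will refer to the usual augmentation of the filtration
generated by $B$ and $N$.

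\section{An exponential martingale}
\label{sec:martingale}
In this section $\gamma>0$ is fixed and $a:=(2\gamma)^{1/3}$. We first
define $\lambda(\theta)$ and $h_\theta$ (Lemma~\ref{lem:h}) and then
check the martingale property (Proposition~\ref{P:mart}).

\begin{remark}[The Airy function]\label{rem:airy}
  We need the following facts from \citet[10.4.1, 10.4.4, 10.4.5 and
  10.4.59]{AS}. The function $\Ai$ is entire, is real on $\R$ and
  solves $\Ai''(w)=w\Ai(w)$. Moreover, $\Ai(0)>0$ and
  \[
    \kappa:=-\frac{\Ai'(0)}{\Ai(0)}
    =3^{1/3}\,\frac{\Gamma(2/3)}{\Gamma(1/3)},
    \qquad\text{so that}\qquad
    C_\gamma=\frac{a\kappa}{2},\quad\sigma^2=\kappa^3 .
  \]
  Finally, $\Ai(w)\sim\frac1{2\sqrt\pi}w^{-1/4}e^{-2w^{3/2}/3}$ as
  $\abs w\to\infty$, uniformly in $\abs{\arg w}\le\pi/2$. Consequently,
  there is $K_0<\infty$ with
  \begin{align}\label{eq:decay}
    \abs{\Ai(y+w)}\le K_0\,e^{-y^{3/2}/2}
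    \qquad\text{for all }y\ge0\text{ and complex }\abs w\le1 .
  \end{align}
\end{remark}

\subsection{The eigenvalue and the eigenfunction}
For complex $\ell$ near $0$ and $z\ge0$ we set
\begin{align}\label{eq:phi}
  \phi_\ell(z):=\frac{\Ai(az+2\ell/a^2)}{\Ai(2\ell/a^2)},\qquad
  v(\ell):=-\frac12\phi_\ell'(0)
  =-\frac a2\,\frac{\Ai'(2\ell/a^2)}{\Ai(2\ell/a^2)} .
\end{align}
By Airy's equation,
\begin{align}\label{eq:ode}
  \tfrac12\phi_\ell''(z)=(\gamma z+\ell)\,\phi_\ell(z),\qquad
  \phi_\ell(0)=1 .
\end{align}

\begin{lemma}\label{lem:h}
  There are $\delta>0$ and $K<\infty$ such that the following holds for
  complex $\abs\theta<\delta$. The equation
  \begin{align}\label{eq:lambda}
    \lambda=\theta\,v(\lambda)
  \end{align}
  has an analytic solution $\lambda=\lambda(\theta)$ with
  \begin{align}\label{eq:expansion}
    \lambda(\theta)=C_\gamma\theta+\tfrac12\sigma^2\theta^2
    +O(\abs\theta^3),
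  \end{align}
  and the function
  \begin{align}\label{eq:h}
    h_\theta(z):=1-\theta\int_0^z e^{-\theta u}
    \phi_{\lambda(\theta)}(u)\,du
  \end{align}
  satisfies
  \begin{align}\label{eq:bound}
    \sup_{z\ge0}\abs{h_\theta(z)-1}\le K\abs\theta\le\tfrac12 .
  \end{align}
  For real $\theta$, both $\lambda(\theta)$ and $h_\theta$ are real.
\end{lemma}

\begin{proof}
  The function $v$ is analytic near $0$ and real for real arguments.
  The implicit function theorem therefore gives an analytic solution
  of~\eqref{eq:lambda} with $\lambda(0)=0$, which is real for real
  $\theta$. Substituting~\eqref{eq:lambda} into itself yields
  \[
    \lambda(\theta)=v(0)\,\theta+v(0)v'(0)\,\theta^2+O(\abs\theta^3).
  \]
  Here $v(0)=a\kappa/2=C_\gamma$. From
  $(\Ai'/\Ai)'(w)=w-(\Ai'/\Ai)^2(w)$ we get $v'(0)=\kappa^2/a$, so
  $v(0)v'(0)=\kappa^3/2=\sigma^2/2$. This proves~\eqref{eq:expansion}.
  By~\eqref{eq:decay}, the integral $\int_0^\infty
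  e^{u}\abs{\phi_\ell(u)}\,du$ is bounded by some $K<\infty$ for all
  $\ell$ near $0$. Hence~\eqref{eq:bound} holds once $\delta\le1$ is
  small enough.
\end{proof}

\subsection{The martingale property}

\begin{proposition}\label{P:mart}
  For every complex $\abs\theta<\delta$, the process
  \[
    M^\theta_t:=e^{\theta X_t-\lambda(\theta)t}\,h_\theta(Z_t),
    \qquad t\ge0,
  \]
  is a local martingale.
\end{proposition}

\begin{proof}
  Abbreviate $\lambda=\lambda(\theta)$, $h=h_\theta$,
  $\phi=\phi_\lambda$ and $E_t=e^{\theta X_t-\lambda t}$. Let
  $\widetilde N(ds,du)=N(ds,du)-\gamma\,ds\,du$. Between jumps we have
  $dX_t=dZ_t=dB_t+dL_t$, and at a jump only $Z$ moves. So It\^o's
  formula gives
  \begin{align}\label{eq:ito}
    \begin{split}
      M^\theta_t=M^\theta_0
      &+\int_0^tE_s\,(h'+\theta h)(Z_s)\,(dB_s+dL_s)
      +\int_0^tE_s\,D(Z_s)\,ds\\
      &+\int_{(0,t]\times(0,\infty)}E_s\,\ind{u<Z_{s-}}
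      \big(h(u)-h(Z_{s-})\big)\,\widetilde N(ds,du),
    \end{split}
  \end{align}
  where
  \[
    D(z):=\tfrac12h''(z)+\theta h'(z)
    +\big(\tfrac12\theta^2-\lambda\big)h(z)
    +\gamma\int_0^z\big(h(u)-h(z)\big)\,du .
  \]
  The integrals with respect to $B$ and $\widetilde N$ are local
  martingales, as one sees by stopping when the continuous process
  $\mathcal X$ first reaches $[n,\infty)$. It remains to show that the
  $dL_s$- and $ds$-integrals vanish.

  By~\eqref{eq:h} we have $h'(z)=-\theta e^{-\theta z}\phi(z)$, and
  hence
  \[
    h(0)=1,\qquad h'(0)=-\theta,\qquad h''(0)=\theta^2-\theta\phi'(0).
  \]
  Thus $(h'+\theta h)(0)=0$, and the $dL_s$-integral vanishes because
  $L$ increases only when $Z_s=0$. Next, by~\eqref{eq:lambda},
  \[
    D(0)=-\tfrac12\theta\phi'(0)-\lambda=\theta v(\lambda)-\lambda=0,
  \]
  and by~\eqref{eq:ode},
  \[
    D'(z)=\tfrac12\Big(\frac{d}{dz}+\theta\Big)^2h'(z)
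    -(\lambda+\gamma z)h'(z)
    =-\theta e^{-\theta z}
    \Big(\tfrac12\phi''(z)-(\lambda+\gamma z)\phi(z)\Big)=0 .
  \]
  Therefore $D\equiv0$.
\end{proof}

\section{Proofs of Theorems~\ref{T:LLN} and \ref{T:CLT}}
\label{sec:proof}
For $\gamma=0$, the process $\mathcal X$ has the law of
$(\abs{x+B_t})_{t\ge0}$, so $X_t/t\to0=C_0$ almost surely. From now on
let $\gamma>0$.

\begin{proof}[Proof of Theorem~\ref{T:LLN}]
  Take $\theta$ real with $0<\abs\theta<\delta$. Then
  $h_\theta\ge\frac12$ by~\eqref{eq:bound}. So $M^\theta$ is a positive
  local martingale, hence a supermartingale, and it converges almost
  surely to a finite limit. It follows that
  \[
    \limsup_{t\to\infty}\big(\theta X_t-\lambda(\theta)t\big)<\infty
    \qquad\text{almost surely.}
  \]
  Applying this with $\theta=\pm\varepsilon$, $0<\varepsilon<\delta$,
  we obtain
  \[
    \frac{\lambda(-\varepsilon)}{-\varepsilon}
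    \le\liminf_{t\to\infty}\frac{X_t}{t}
    \le\limsup_{t\to\infty}\frac{X_t}{t}
    \le\frac{\lambda(\varepsilon)}{\varepsilon}
    \qquad\text{almost surely.}
  \]
  By~\eqref{eq:expansion}, both bounds tend to $C_\gamma$ as
  $\varepsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CLT}]
  Take $\theta$ purely imaginary with $\abs\theta<\delta$. Then
  $\abs{e^{\theta X_t}}=1$, so by~\eqref{eq:bound} the process
  $M^\theta$ is bounded by a constant on each finite time interval. It
  is therefore a martingale, which gives
  \[
    \E\big[e^{\theta X_t}h_\theta(Z_t)\big]
    =e^{\theta x+\lambda(\theta)t}\,h_\theta(x).
  \]
  Multiply by $e^{-\theta C_\gamma t}$, which has modulus one, and
  use~\eqref{eq:bound} to remove the factor $h_\theta(Z_t)$. We find
  \[
    \Big|\,\E\big[e^{\theta(X_t-C_\gamma t)}\big]
    -e^{\theta x+(\lambda(\theta)-C_\gamma\theta)t}\,h_\theta(x)\Big|
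    \le K\abs\theta\qquad\text{for all }t\ge0 .
  \]
  Now fix $\xi\in\R$, put $\theta=i\xi/(\sigma\sqrt t)$ and let
  $t\to\infty$. Then $\theta\to0$, $h_\theta(x)\to1$ and,
  by~\eqref{eq:expansion}, $(\lambda(\theta)-C_\gamma\theta)t\to
  -\xi^2/2$. Hence
  \[
    \E\Big[\exp\Big(i\xi\,\frac{X_t-C_\gamma t}{\sigma\sqrt t}\Big)\Big]
    \xrightarrow{t\to\infty}e^{-\xi^2/2},
  \]
  and L\'evy's continuity theorem completes the proof.
\end{proof}

We close with two by-products of the argument.

\begin{remark}[Convergence of moments]
  For $\theta=\pm t^{-1/2}$ and large $t$, the inequality
  $\E[M^\theta_t]\le M^\theta_0$ and~\eqref{eq:bound} give
  \[
    \E\big[e^{\pm(X_t-C_\gamma t)/\sqrt t}\big]
    \le3\,e^{\theta x+(\lambda(\theta)-C_\gamma\theta)t},
  \]
  and the right hand side stays bounded as $t\to\infty$. So all moments
  converge in Theorem~\ref{T:CLT}. In particular,
  $\Var[X_t]/t\to\sigma^2$.
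\end{remark}

\begin{remark}[Ratchets with negative drift]
  The $(\gamma,\mu)$-Brownian ratchet of \citet{DG}, with $\gamma>0$
  and $\mu\ge0$, is obtained by replacing $B_t$ with $B_t-\mu t$ in
  Definition~\ref{def:graph}. This adds $-\mu(h'+\theta h)$ to $D$,
  which leaves $D(0)$ unchanged. With $w_0:=\mu^2/a^2$, the function
  \[
    \phi_\ell(z):=e^{\mu z}\,
    \frac{\Ai(az+w_0+2\ell/a^2)}{\Ai(w_0+2\ell/a^2)}
  \]
  solves $\frac12\phi_\ell''-\mu\phi_\ell'=(\gamma z+\ell)\phi_\ell$,
  so that again $D'\equiv0$. With $v(\ell):=-\frac12\phi_\ell'(0)$ as
  before, the rest of the proof is unchanged. It gives both limit
  theorems, with speed and asymptotic variance
  \[
    c:=v(0)=-\frac a2\,\frac{\Ai'(w_0)}{\Ai(w_0)}-\frac\mu2
    \qquad\text{and}\qquad
    2v(0)v'(0)=\frac{4c^2(c+\mu)}{\gamma}.
  \]
  Both are positive, since $\Ai'<0<\Ai$ on $[0,\infty)$ and
  $\Ai'(w_0)^2-w_0\Ai(w_0)^2=\int_{w_0}^\infty\Ai(u)^2\,du>0$. This
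  recovers Theorem~1.1 of \citet{DG} for $\gamma>0$ and makes its
  variance explicit.
\end{remark}

\end{document}
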